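\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{\bf The possible sets of zero width resonances (spectral singularities)
in complex PT-symmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any finite set of spectral singularities, with prescribed energies
$E_j>0$ and orders $m_j$, occurs in an exactly solvable PT-symmetric potential.
The potential is elementary, and its transmission probability is
$1+\mu^2/[P^2(P^2+2\mu)]$, where $P=\prod_j(k^2-E_j)^{m_j}$ and $\mu>0$. We also
determine the infinite sets. A compact subset of $(0,\infty)$ is the set of
spectral singularities of a PT-symmetric potential with
$\int(1+x^2)|V|\,dx<\infty$ if and only if it has measure zero and its gaps $J$
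satisfy $\sum|J|\ln(1/|J|)<\infty$. This follows from a necessary and sufficient
condition on eigenvalues and spectral singularities taken together. Each
admissible set of spectral singularities can be produced with an imaginary part
that is arbitrarily weak in norm compared with the real part.
\\ \\
PACS No.: 03.65.Ge, 03.65.Nk, 11.30.Er, 02.30.Zz
\end{abstract}

The poles of the transmission amplitude $t(k)$ in the upper half of the $k$-plane
give the bound states of a scattering potential. For a real potential $|t|\le1$ on
the real axis, but a complex potential can have a pole there. Its energy is called
a spectral singularity (SS), and it behaves as a resonance of zero width [1]. In a
PT-symmetric potential, $V(-x)=\overline{V(x)}$, such poles come in pairs $\pm k$
and describe a laser that is also a perfect absorber [2].

Ahmed [3] found that the Scarf II potential
\begin{equation}\label{scarf}
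V(x)=-V_1\sech^2x+iV_2\sech x\tanh x
\end{equation}
has a single SS at $E_*=(|V_2|-V_1-1/4)/4$ when this number is positive and
$V_1+|V_2|=4n^2+4n+3/4$. He asked how many SSs a PT-symmetric potential can have,
and conjectured that an SS requires an imaginary part stronger than the real part.
On the evidence of several models, it was later proposed that there is at most one
SS, that it excludes real eigenvalues, and that it roughly bounds the real parts of
the complex ones [4].

Coexisting SSs have since been found in particular models [5]. Konotop, Lakshtanov
and Vainberg [6] designed PT-symmetric potentials with one prescribed SS, and other
complex potentials with two SSs or with one of second order. They also remarked
that $N$ complex delta functions allow $N$ SSs. Konotop and Zezyulin [7] reached
three prescribed SSs without imposing PT symmetry, and left open a systematic
construction for an arbitrary number. The study of infinite sets goes back to
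Pavlov [8], who used uniqueness theorems for analytic functions to restrict them.
He also produced eigenvalues accumulating at one positive energy, with a real
potential on a half-line and a complex boundary condition. Egorova and Golinskii
[9] obtained analogues for Jacobi matrices and asked which accumulation sets are
possible. Zhou [10] gave examples with infinitely many SSs for the
Zakharov--Shabat system, and B\"ogli [11] constructed decaying complex potentials
whose eigenvalues accumulate at positive energies. These works give necessary
conditions or particular examples.

In this Letter we find exactly which sets of poles occur. We use potentials of
Wadati's form [12],
\begin{equation}\label{wad}
V(x)=-w(x)^2-iw'(x),\qquad w\ \mbox{real and even}.
\end{equation}
They are PT-symmetric, and $w=A\sech x$ gives (\ref{scarf}) with $V_1=A^2$,
$V_2=A$. Their link with the Zakharov--Shabat system is known [12], as is the
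solvability of the Marchenko equation for that system [13]. The usual inverse
scattering method starts from a reflection amplitude, which is infinite at an SS.
Our main step avoids this. We write $1/t=FH$, put all the zeros into $F$, and solve
a half-line problem whose datum $1-F(-k)/H(k)$ is smooth however many real zeros
$F$ has. This gives an exactly solvable model for every finite set of poles (I), a
description of all possible sets (II), the critical decay rate for infinite sets
(III), and counterexamples to the conjecture on the imaginary part (IV).

We take $2m=\hbar=1$, so that $-\psi''+V\psi=k^2\psi$, and assume
\begin{equation}\label{mom}
\int_{-\infty}^{\infty}(1+x^2)|V(x)|\,dx<\infty .
\end{equation}
For $\im k\ge0$ let $f_\pm(x,k)$ be the Jost solutions, which behave as
$e^{\pm ikx}$ when $x\to\pm\infty$, and let
\begin{equation}\label{W}
W(k)=f_-f_+'-f_-'f_+=2ik/t(k).
\end{equation}
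The function $W$ is analytic for $\im k>0$ and continuously differentiable for
$\im k\ge0$, and $W/(2ik)\to1$ as $|k|\to\infty$. These facts follow from the usual
iteration of the Volterra equations for $f_\pm$ [14], which does not use the
reality of $V$. The {\it pole set} $Z$ consists of the zeros $k\ne0$ of $W$ in
$\im k\ge0$, the non-real ones being counted with multiplicity. Its non-real points
give the eigenvalues $k^2$, and its real points give the SSs. The order of an SS is
the order of the zero. Below, $C$ and $c$ denote positive constants.

Let $\A$ be the class of functions $F$, analytic for $\im k>0$ and infinitely
differentiable up to the boundary including $k=\infty$, such that $F(\infty)=1$ and
$F(-\bar k)=\overline{F(k)}$. Smoothness at infinity refers to the variable $1/k$.
Each $F\in\A$ can be written as
\begin{equation}\label{ker}
F(k)=1+\int_0^\infty\phi(s)e^{iks}\,ds ,
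\end{equation}
where the {\it kernel} $\phi$ is real, smooth on $[0,\infty)$, and rapidly
decreasing with all its derivatives. To see this, subtract from $F$ its Taylor
polynomial of any degree $N$ in $1/(k+i)$. The nonconstant terms of the polynomial
have kernels proportional to $s^je^{-s}$. The remainder and all its derivatives are
$O(|k|^{-N-1})$, and the Paley--Wiener theorem applies.

We need two more standard facts [15]. A bounded analytic function whose boundary
values are smooth on $\mathbb R\cup\{\infty\}$ is smooth up to the boundary. Also,
if $u$ is real, even and smooth on $\mathbb R\cup\{\infty\}$, with $u(\infty)=0$,
then the outer function
\begin{equation}\label{outer}
Q_u(k)=\exp\Big(\frac1{\pi i}\int_{-\infty}^\infty\frac{u(\xi)\,d\xi}{\xi-k}\Big)
\end{equation}
and its reciprocal belong to $\A$, and $|Q_u|=e^u$ on the real axis.

Now take any $F\in\A$ with $|F|^2<2$ on the real axis. By (\ref{outer}) there is a
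function $H$ such that
\begin{equation}\label{H}
H,\ 1/H\in\A,\qquad |F(k)|^2+|H(k)|^2=2\quad(k\ \mbox{real}).
\end{equation}
We shall construct a potential (\ref{wad}) with $1/t=FH$. Let $\phi$ and $\eta$ be
the kernels of $F$ and $1/H$. Put $\sigma(k)=1-F(-k)/H(k)$ and, for $s>0$,
\begin{equation}\label{Om}
\Omega(s)=\frac1{2\pi}\int_{-\infty}^\infty\sigma(k)e^{iks}dk
=-\phi(s)-\int_0^\infty\phi(s+s')\eta(s')\,ds' .
\end{equation}
Thus $\Omega$ is real, smooth on $[0,\infty)$, and rapidly decreasing with all its
derivatives. For $x\ge0$ put $\omega(s)=\Omega(2x+s)$, and let $\Gamma$ and
$\Gamma'$ be the integral operators on $L^2(0,\infty)$ given by $\Omega(2x+s+s')$
and $\Omega'(2x+s+s')$. Consider the Marchenko equation
\begin{equation}\label{mar}
(1+i\Gamma)L=-i\omega
\end{equation}
for a function $L(x,s)$. Since $\Gamma$ is bounded and self-adjoint,
$(1+i\Gamma)^{-1}$ exists and has norm at most 1. So (\ref{mar}) has exactly one
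solution for every $x\ge0$. The operator depends smoothly on $x$, and each
$x$-derivative of $L$ is bounded in $L^2$, uniformly in $x$. The formula
$L=-i\omega-i\Gamma L$ and the Schwarz inequality then show that $L$ is smooth for
$x,s\ge0$, with all derivatives decreasing faster than any power of $x+s$.

Define
\begin{equation}\label{w}
w(x)=2\im L(|x|,0).
\end{equation}
Differentiating (\ref{mar}) in $s$ gives $L_s=-i\omega'-i\Gamma'L$, and an
integration by parts gives $\Gamma'L=-L(x,0)\omega-\Gamma L_s$. Together with the
$x$-derivative of (\ref{mar}), these relations yield
\begin{equation}\label{der}
(1+i\Gamma)L_x=2L_s,\qquad (1-i\Gamma)L_s=iL(x,0)\omega-i\omega' .
\end{equation}
Using the second equation and its complex conjugate, we get
\[
(1+i\Gamma)(L_x-L_s+\bar L_s)=(1-i\Gamma)L_s+(1+i\Gamma)\bar L_s=-w\omega .
\]
Comparison with (\ref{mar}) shows that
\begin{equation}\label{pde}
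L_x-L_s+\bar L_s=-iwL .
\end{equation}
At $s=0$ the real part of (\ref{pde}) reads $\re L_x(x,0)=w^2/2$, while (\ref{w})
gives $\im L_x(x,0)=w'/2$. Hence the potential (\ref{wad}) is
\begin{equation}\label{V}
V(x)=-2L_x(x,0)=4i\Omega'(2x)+2i\int_0^\infty(2\omega'L+\omega L_x)\,ds,\qquad x>0.
\end{equation}
Let $\Phi(s)=\sup_{s'\ge s}(|\phi(s')|+|\phi'(s')|)$. By (\ref{Om}),
$|\Omega|+|\Omega'|\le C\Phi$. Since $\Omega$ and $\Omega'$ are integrable, the
squared $L^2$ norms of $\omega$ and $\omega'$ are at most $C\Phi(2x)$. By
(\ref{mar}), the formula for $L_s$ and (\ref{der}), the same holds for $L$, $L_s$
and $L_x$. Therefore
\begin{equation}\label{decay}
|V(x)|\le C\,\Phi(2|x|).
\end{equation}

To find the scattering amplitudes, set for $x\ge0$
\begin{equation}\label{fg}
f=e^{ikx}\Big(1+\int_0^\infty Le^{iks}ds\Big),\qquad
g=e^{ikx}\Big(1+\int_0^\infty\bar Le^{iks}ds\Big).
\end{equation}
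Equation (\ref{pde}) and one integration by parts give
\begin{equation}\label{zs}
f'+iwf=ikg,\qquad g'-iwg=ikf .
\end{equation}
Continue $(f,g)$ to $x<0$ as a solution of (\ref{zs}). Eliminating $g$ gives
$-f''+Vf=k^2f$, with no delta function at the origin because $w$ is continuous.
Since $w$ is even, the pair $(g(-x),-f(-x))$ also solves (\ref{zs}). Thus
$f_+(x,k)=f(x,k)$ and $f_-(x,k)=g(-x,k)$, and
\begin{equation}\label{W0}
W(k)=ik\,[f(0,k)^2+g(0,k)^2].
\end{equation}
Let $p=[(1+i)F+(1-i)H]/2$. For real $k$, (\ref{H}) says that
$F(k)F(-k)+H(k)H(-k)=2$, from which
\[
p(-k)+i\sigma(k)p(k)=\frac{1-i}{H(k)}+ip(k).
\]
Subtract 1 from both sides and take the Fourier transform as in (\ref{Om}). The
right side has the form (\ref{ker}) with a complex kernel, so it contributes
nothing for $s>0$. The left side then says that the kernel of $p$ solves
(\ref{mar}) at $x=0$. By uniqueness this kernel is $L(0,s)$. As $F$ and $H$ have
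real kernels, we obtain
\begin{equation}\label{f0}
f(0,k)=\frac{(1+i)F+(1-i)H}2,\qquad g(0,k)=\frac{(1-i)F+(1+i)H}2 .
\end{equation}
Now (\ref{W0}) gives $W=2ikFH$. For real $k$, the Wronskian of $f_-(x,k)$ and
$f_+(x,-k)$ is $-2ik\,r_R/t$, where $r_R$ is the reflection amplitude from the
right. By (\ref{zs}) it also equals $ik[f(0,k)f(0,-k)-g(0,k)g(0,-k)]$. Reflecting
the potential changes $w$ into $-w$ and interchanges $f$ and $g$. Consequently
\begin{equation}\label{t}
t(k)=\frac1{F(k)H(k)},\qquad r_R(k)=-r_L(k)=i\,(1-|F(k)|^2)\,t(k).
\end{equation}
Since $H$ has no zeros, {\it the poles are exactly the zeros of $F$, with the same
multiplicities}. All three amplitudes diverge at each real zero.

The potential is smooth on each closed half-line, and it remains to examine how the
halves join. The function $y=(f-g)/[i(f+g)]$ satisfies $y'=-2iky-w(1+y^2)$.
Repeated integration by parts in (\ref{fg}) gives, for large real $k$, an expansion
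$y\sim\sum_{j\ge1}y_j(x)(2ik)^{-j}$ that can be differentiated in $x\ge0$. Its
coefficients obey
\[
y_1=-w,\qquad y_{j+1}=-y_j'-w\sum_{l=1}^{j-1}y_ly_{j-l}.
\]
By induction, $y_j$ is $(-1)^jw^{(j-1)}$ plus a real polynomial in lower
derivatives, and the total number of differentiations in each monomial has the
parity of $j-1$. For even $j$, each monomial therefore contains a derivative of odd
order. On the other hand, (\ref{f0}) gives $\re y(0,k)=2(|F|^2-1)/|F+H|^2$. If this
is $O(k^{-2n})$, then $y_2,y_4,\dots,y_{2n-2}$ vanish at $x=0^+$, and hence so do
$w',w''',\dots,w^{(2n-3)}$ in turn. Thus, for $n\ge2$,
\begin{equation}\label{smooth}
|F(k)|^2=1+O(k^{-2n})\quad\Longrightarrow\quad V\in C^{2n-3}(\mathbb R).
\end{equation}
In particular, if $|F|=1$ for all large real $k$, then $V$ is a Schwartz function.

We first apply (\ref{t}) to finite sets. Let $z_1,\dots,z_n$ be nonzero points of
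$\im k\ge0$, with repetitions allowed, such that the list is invariant under
$z\to-\bar z$. Put
\[
P(k)=\prod_j(k-z_j),\qquad \tilde P(k)=\prod_j(k-\bar z_j),\qquad S=P\tilde P .
\]
The polynomial $S$ is even and equals $|P|^2$ on the real axis. For $\mu>0$ let
$\zeta_1,\dots,\zeta_n$ be the roots of $S+\mu$ in $\im k>0$, and let
$D_\mu(k)=\prod_j(k+\zeta_j)$. Then $|D_\mu|^2=S+\mu$ for real $k$. We choose $\mu$
so that the $\zeta_j$ are distinct, which excludes finitely many values. The
functions
\[
F=P/D_\mu,\qquad H=D_{2\mu}/D_\mu
\]
belong to $\A$ and satisfy (\ref{H}). Here
$\sigma=1-\tilde PD_\mu^2/[(S+\mu)D_{2\mu}]$, so the residue theorem gives
\begin{equation}\label{c}
i\Omega(s)=\sum_{j=1}^nc_je^{i\zeta_js},\qquad
c_j=\frac{\tilde P(\zeta_j)D_\mu(\zeta_j)^2}{S'(\zeta_j)D_{2\mu}(\zeta_j)} .
\end{equation}
Put $b_j=c_je^{2i\zeta_jx}$ and $M_{jl}=ib_j/(\zeta_j+\zeta_l)$. With
$L=\sum_jv_je^{i\zeta_js}$, equation (\ref{mar}) becomes $(1+M)v=-b$. The matrix
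$1+M$ is invertible, since a null vector would give a null vector of $1+i\Gamma$.
Let $\tau=\det(1+M)$ and $\Lambda=\mathrm{diag}(\zeta_j)$. We have $M'=2i\Lambda M$
and $(\Lambda M+M\Lambda)_{jl}=ib_j$, so
\[
\tau'/\tau=i\,\mathrm{tr}\,[(1+M)^{-1}(\Lambda M+M\Lambda)]=\sum_jv_j=L(x,0).
\]
This is the determinant calculation familiar from reflectionless potentials [16].
Equations (\ref{V}), (\ref{t}) and (\ref{smooth}) now give the following result.

\medskip\noindent
{\bf (I)} {\it The determinant $\tau$ has no zero for $x\ge0$, and the potential
\begin{equation}\label{model}
V(x)=-2\frac{d^2}{dx^2}\ln\det\Big[\delta_{jl}
+\frac{ic_je^{2i\zeta_jx}}{\zeta_j+\zeta_l}\Big]\quad(x>0),\qquad
V(-x)=\overline{V(x)},
\end{equation}
is bounded and decays exponentially. It is of class $C^{2n-3}$ if $n\ge2$. Its
amplitudes are
\begin{equation}\label{tmodel}
t=\frac{D_\mu^2}{P\,D_{2\mu}},\qquad r_R=-r_L=\frac{i\mu\,t}{S+\mu},
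\end{equation}
so its poles in $\im k\ge0$ are exactly $z_1,\dots,z_n$, with the prescribed
multiplicities.}
\medskip

The choice $P=\prod_j(k^2-E_j)^{m_j}$ gives an SS of order $m_j$ at each $E_j>0$,
no other SS and no eigenvalue. In this case
\begin{equation}
|t(k)|^2=1+\frac{\mu^2}{P^2(P^2+2\mu)} .
\end{equation}
This supplies a construction of the kind asked for in [7], within the PT-symmetric
class. Further factors in $P$ add any negative eigenvalues and complex conjugate
pairs. Hence none of the three properties proposed in [4] follows from PT symmetry,
even when $\re V\le0$ everywhere.

For an example in which the roots are also explicit, take $0<\Delta<E_0$ and
$\theta_j=(2j-1)\pi/(2N)$, and place $N$ simple SSs at
$E_j=E_0+\Delta\cos\theta_j$. Then $P=2(\Delta/2)^NT_N((k^2-E_0)/\Delta)$, where
$T_N$ is the Chebyshev polynomial. Writing $\mu=4(\Delta/2)^{2N}\sinh^2N\nu$ with
$\nu>0$, we find
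\[
\zeta_j^2=E_0+\Delta\cos(\theta_j+i\nu),\qquad j=1,\dots,2N .
\]
The same formula gives $D_{2\mu}$ when $\nu$ is replaced by $\nu'$, where
$\sinh N\nu'=\sqrt2\sinh N\nu$.

Next we allow infinite sets. Let $V$ be any PT-symmetric potential obeying
(\ref{mom}), with a nonempty pole set $Z$. The symmetry gives
$f_-(x,k)=\overline{f_+(-x,-\bar k)}$, and so $W(-\bar k)=\overline{W(k)}$. Since
$W$ is continuous and $W/(2ik)\to1$,
\begin{equation}\label{c1}
Z\cup\{0\}\ \mbox{is compact, and $Z$ is invariant under}\ k\to-\bar k,
\end{equation}
multiplicities included. The function $W/(k+i)$ is bounded, analytic and not
identically zero. Its zeros therefore satisfy the Blaschke condition, and $\ln|W|$
is locally integrable on the real axis [15]. Put $d(\xi)=\dist(\xi,Z)$ for real
$\xi$. As $W$ is Lipschitz on bounded sets, $|W(\xi)|\le Cd(\xi)$ on every bounded
interval. Hence
\begin{equation}\label{c2}
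\sum_{z\in Z,\ \im z>0}\im z<\infty,\qquad
\int_{-R}^R\ln d(\xi)\,d\xi>-\infty\quad\mbox{for all }R>0 .
\end{equation}
This is the classical argument for necessity (compare [8,9]).

Conversely, let $Z$ be a nonempty subset of $\{\im k\ge0,\ k\ne0\}$, with finite
multiplicities assigned to its non-real points, which satisfies (\ref{c1}) and
(\ref{c2}). We need a function in $\A$ with these zeros. In the disc, such functions
were constructed by Carleson and by Taylor and Williams [17]. We give a version of
their construction that respects our symmetry.

Let $K$ be the set of real points where $d=0$. It has measure zero by (\ref{c2}).
Fix an integer $R>\sup_Z|z|$. Among the closed dyadic intervals $I\subset[-R,R]$
with $|I|\le\min(1/2,\min_Id)$, take the maximal ones $I_n$, with centres $\xi_n$
and lengths $\ell_n$. They form a symmetric family, have disjoint interiors, and
cover $[-R,R]\setminus K$. Maximality gives $\ell_n\le d\le C\ell_n$ on $I_n$, so
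$\sum\ell_n\ln(1/\ell_n)<\infty$ by (\ref{c2}). We can therefore choose
$\lambda_n>0$, depending only on $\ell_n$ and tending to infinity as $\ell_n\to0$,
such that $\sum\lambda_n\ell_n\ln(1/\ell_n)<\infty$. Define
\begin{equation}
h(k)=\sum_n\frac{i\lambda_n\ell_n\ln(1/\ell_n)}{k-\xi_n+i\ell_n},\qquad
B(k)=\prod_{z\in Z,\ \im z>0}\frac{k-z}{k-\bar z},\qquad F_0=Be^{-h}.
\end{equation}
The sum and the product converge to analytic functions in the upper half-plane,
across $\mathbb R\setminus K$, and near infinity. Moreover $F_0(\infty)=1$ and
$F_0(-\bar k)=\overline{F_0(k)}$.

Every term of $h$ has positive real part for $\im k\ge0$, so $|F_0|\le1$. On $I_n$
the $n$th term alone gives $|e^{-h}|\le\ell_n^{\lambda_n/2}$. Thus $e^{-h}=O(d^N)$
on $[-R,R]\setminus K$ for every $N$. For real $\xi$ we also have
\[
|\xi-z|\ge d(\xi)\quad(z\in Z),\qquad
d(\xi)\le|\xi-\xi_n|+C\ell_n\le C|\xi-\xi_n+i\ell_n| .
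\]
It follows that each derivative of $h$, and of
$B'/B=\sum2i\im z/[(\xi-z)(\xi-\bar z)]$, is bounded on $[-R,R]\setminus K$ by a
constant times a power of $1/d$. So every derivative of $F_0$ is $O(d^N)$ there, for
every $N$. Since $d(\xi)\le\dist(\xi,K)$, setting $F_0=0$ on $K$ gives a smooth
boundary function. Hence $F_0\in\A$, and its zeros other than $k=0$ form exactly
the set $Z$.

Finally, take a smooth even function $\chi$ of compact support, with
$0\le\chi\le1$ and $\chi=1$ on $[-R,R]$. Let $u=(\chi-1)\ln|F_0|$, understood as
zero on $[-R,R]$, and put $F=F_0Q_u$. This function has the same zeros as $F_0$. On
the real axis $|F|=|F_0|^\chi\le1$, with equality for large $|k|$. By (\ref{t}) and
(\ref{smooth}) we have proved our main result.

\medskip\noindent
{\bf (II)} {\it A nonempty set $Z\subset\{\im k\ge0,\ k\ne0\}$, with finite
multiplicities at its non-real points, is the pole set of a PT-symmetric potential
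obeying (\ref{mom}) if and only if it satisfies (\ref{c1}) and (\ref{c2}). The
potential can always be chosen of the form (\ref{wad}), with $w$ a Schwartz
function.}
\medskip

Removing the non-real points of $Z$ can only increase $d$. When $Z$ is real, a gap
$J$ contributes $|J|(\ln(|J|/2)-1)$ to the integral in (\ref{c2}). The map
$k\to k^2$ changes lengths by bounded factors on compact subsets of $(0,\infty)$.
So (II) has the following consequence: {\it a compact set $\Sigma\subset(0,\infty)$
is the set of SSs of a PT-symmetric potential obeying (\ref{mom}) if and only if
\begin{equation}\label{carl}
\Sigma\ \mbox{has measure zero}\quad\mbox{and}\quad\sum_J|J|\ln\frac1{|J|}<\infty,
\end{equation}
where $J$ runs over the bounded gaps of $\Sigma$. The potential can be chosen
without eigenvalues.}

For example, the middle-thirds Cantor set in $[1,2]$ occurs, because
$\sum n(2/3)^n$ converges. A smooth PT-symmetric potential with purely real spectrum
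can thus have uncountably many zero width resonances. The countable set
$\{1\}\cup\{1+1/\ln n:n\ge2\}$ never occurs, because $\sum1/(n\ln n)$ diverges. Any
nonempty $\Sigma$ obeying (\ref{carl}) can also be made the exact accumulation set
of the eigenvalues. For this, add to $Z=\pm\sqrt\Sigma$ the points
$\pm k_j+i2^{-j}$, where $k_j$ runs through a countable dense subset of
$\sqrt\Sigma$ and takes each value infinitely often. This does not change $d$.

We now ask how fast a potential with infinitely many poles can decay. If
$|V|\le Ce^{-c\sqrt{|x|}}$, Pavlov's argument [8] shows that $Z$ is finite. Indeed,
his bounds for the half-line Jost solutions give $|W^{(n)}|\le C^{n+1}(n!)^2$ on
bounded subsets of $\im k\ge0$. At a real accumulation point $\xi_0$ of zeros, all
derivatives of $W$ would vanish. Taylor's formula would then give
$|W(\xi)|\le Ce^{-c/|\xi-\xi_0|}$, contradicting the local integrability of
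$\ln|W|$.

Let $0<\alpha<1/2$, and choose $0<\beta<1$ with $\beta/(1+\beta)>\alpha$. For
$\epsilon=1$ or $\epsilon=i$ put
\[
G(z)=e^{1-(1+i/z)^\beta}\prod_{j\ge1}\Big(1-\frac{\epsilon\,2^{-j}}z\Big),\qquad
F(k)=\frac{k+i}{k+i\lambda}\,G(k-1)\,\overline{G(-\bar k-1)} .
\]
The function $G$ is analytic off the segment $[-i,0]$, and $G(\infty)=1$. The
infinite product is bounded by $\exp(C|z|^{-\beta/2})$. Choose $0<\theta<\pi/4$ with
$\beta(\pi/2+2\theta)<\pi/2$. Then $|G|\le\exp(-c|z|^{-\beta})$ for small $z$ in the
sector $-2\theta\le\arg z\le\pi+2\theta$, and Cauchy's estimates show that $F\in\A$
for $\lambda>0$. For large $\lambda$ we have $|F|^2<2$ on the real axis. The zeros
of $F$ in $\im k\ge0$ are $1$, the points $1+\epsilon2^{-j}$, and their images
under $k\to-\bar k$.

For $s>0$, deform the path in $\phi(s)=(2\pi)^{-1}\int(F-1)e^{-iks}dk$ into a
bounded contour around the two cuts and the pole $-i\lambda$. We take it in
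$\im k<0$ except at $k=\pm1$, which it meets along rays at angle $\theta$ to the
real axis. Then
\[
|\phi(s)|+|\phi'(s)|\le C\int_0^1e^{-c\rho^{-\beta}-\rho s\sin\theta}d\rho+Ce^{-cs}
\le C\exp(-cs^{\beta/(1+\beta)}).
\]
By (\ref{decay}), Pavlov's exponent $1/2$ is sharp for PT-symmetric potentials on
the line:

\medskip\noindent
{\bf (III)} {\it For each $0<\alpha<1/2$ there is a PT-symmetric potential with
$|V|\le Ce^{-|x|^\alpha}$ that has infinitely many SSs and no eigenvalue. There is
another whose eigenvalues accumulate at $E=1$. Both are smooth apart from a possible
jump of $\im V$ at $x=0$.}
\medskip

We turn to the conjecture of [3] on the imaginary part. Optical cavity models [2]
already indicate that weak gain can suffice for one SS. We show that no set of SSs
forces the imaginary part to dominate. Let $V$ be a Schwartz potential from (II),
and add one deep bound state by the standard Darboux transformation [14]. For large
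$\kappa$ write $f_\pm(x,i\kappa)=e^{\mp\kappa x+\vartheta_\pm(x)}$. The function
$m=e^{\kappa x}f_+$ satisfies
\[
m(x)=1+\int_0^\infty\frac{1-e^{-2\kappa s}}{2\kappa}(Vm)(x+s)\,ds,\qquad
m'(x)=-\int_0^\infty e^{-2\kappa s}(Vm)(x+s)\,ds,
\]
and similar equations hold for $f_-$. Hence $\vartheta_\pm=O(1/\kappa)$ uniformly,
and $\vartheta_\pm'$, $\vartheta_\pm''$ are Schwartz functions of size $O(1/\kappa)$
in both $L^1$ and $L^\infty$. With $\vartheta=(\vartheta_--\vartheta_+)/2$, the
solution
\[
\psi=f_++f_-=2e^{(\vartheta_++\vartheta_-)/2}\cosh(\kappa x+\vartheta)
\]
is PT-symmetric and has no real zero. So $V_\kappa=V-2(\ln\psi)''$ is a PT-symmetric
Schwartz potential. Its Jost solutions are
$\pm(f_\pm'-f_\pm\psi'/\psi)/(ik-\kappa)$, which gives
$t_\kappa=t\,(k+i\kappa)/(k-i\kappa)$. The SSs are therefore unchanged. Explicitly,
\[
V_\kappa=V-\vartheta_+''-\vartheta_-''-2\vartheta''\tanh(\kappa x+\vartheta)
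-2(\kappa+\vartheta')^2\sech^2(\kappa x+\vartheta).
\]
This differs from the real well $-2\kappa^2\sech^2\kappa x$ by $O(\kappa^{1-1/p})$
in $L^p$, whereas that well has norm at least $c\kappa^{2-1/p}$. Both estimates are
uniform in $1\le p\le\infty$. We obtain:

\medskip\noindent
{\bf (IV)} {\it Let $\varepsilon>0$. Every set of SSs allowed by (II) is the set of
SSs of a PT-symmetric Schwartz potential with
$\|\im V\|_p\le\varepsilon\|\re V\|_p$ for all $1\le p\le\infty$.}
\medskip

The conjecture also fails if the two parts are compared point by point. Fix
$E=k^2>0$ and take the double barrier
\begin{equation}\label{bar}
V(x)=E+2i\delta^2\,\mathrm{sgn}\,x\quad\mbox{for }a<|x|<a+\ell/\delta,\qquad
V(x)=0\quad\mbox{elsewhere}.
\end{equation}
Put $\gamma=(1+i)\delta$. Referred to its inner face, the right barrier has the
reflection amplitude
\[
r_1=\frac{k^2+\gamma^2}{k^2-\gamma^2+2ik\gamma\coth(\gamma\ell/\delta)} .
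\]
The amplitude $r_2$ of the left barrier follows on replacing $\gamma$ by
$\bar\gamma$. A purely outgoing solution exists when $r_1r_2e^{4ika}=1$. With
$q=(1+i)\coth[(1+i)\ell]$ we have
\[
(r_1r_2)^{-1}=1+\frac{4i\delta\re q}k-\frac{4\delta^2|q|^2}{k^2}+O(\delta^3),
\]
uniformly for $\pi/4\le\ell\le3\pi/4$, and hence
\[
|r_1r_2|^{-2}=1+\frac{32\,\delta^2}{k^2}\,
\frac{\sinh2\ell\,\sin2\ell}{(\cosh2\ell-\cos2\ell)^2}+O(\delta^3).
\]
The coefficient of $\delta^2$ has opposite signs at the two ends of the interval.
For every small $\delta>0$ there is therefore an $\ell$ with $|r_1r_2|=1$, and we
then choose $a>0$ to match the phase. So (\ref{bar}) has an SS at $E$, although
$|\im V|=(2\delta^2/E)\re V$ at every point and $\int|\im V|\,dx<3\pi\delta$.

We conclude that the single SS of (\ref{scarf}) and its strong imaginary part are
features of that model. Apart from the mirror symmetry $k\to-\bar k$, the conditions
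(\ref{c1}) and (\ref{c2}) hold for every complex potential obeying (\ref{mom}). The
mirror symmetry is thus the only restriction that PT symmetry places on the pole
set, and every finite set is realized in closed form by (\ref{model}). Two questions
are left open here. We have prescribed the orders of the SSs only when the pole set
is finite. Also, (III) shows that infinite pole sets exist when
$|V|\le Ce^{-|x|^\alpha}$ with a fixed $\alpha<1/2$, and it would be of interest to
describe all of them.

\section*{References}
\begin{enumerate}
\item A. Mostafazadeh 2009, Phys. Rev. Lett. {\bf 102} 220402.
\item S. Longhi 2010, Phys. Rev. A {\bf 82} 031801(R); Y. D. Chong, L. Ge and
A. D. Stone 2011, Phys. Rev. Lett. {\bf 106} 093902.
\item Z. Ahmed 2009, J. Phys. A {\bf 42} 472005.
\item Z. Ahmed, S. Kumar and D. Ghosh 2018, Phys. Rev. A {\bf 98} 042101
(arXiv:1806.06578).
\item D. I. Borisov and D. A. Zezyulin 2019, J. Phys. A {\bf 52} 445202; see also
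the references in [6,7].
\item V. V. Konotop, E. Lakshtanov and B. Vainberg 2019, Phys. Rev. A {\bf 99}
043838 (arXiv:1812.05499).
\item V. V. Konotop and D. A. Zezyulin 2020, J. Phys. A {\bf 53} 305202
(arXiv:2005.01383).
\item B. S. Pavlov 1966, 1967, {\it On a non-selfadjoint Schr\"odinger operator I,
II}, in Problems of Mathematical Physics, vols. 1 and 2 (Leningrad University).
\item I. Egorova and L. Golinskii 2005, arXiv:math/0502544.
\item X. Zhou 1989, Commun. Pure Appl. Math. {\bf 42} 895.
\item S. B\"ogli 2017, Commun. Math. Phys. {\bf 352} 629 (arXiv:1605.09356).
\item M. Wadati 2008, J. Phys. Soc. Jpn. {\bf 77} 074005; for SSs of such
potentials see V. V. Konotop and D. A. Zezyulin 2017, Opt. Lett. {\bf 42} 5206
(arXiv:1708.08375).
\item V. E. Zakharov and A. B. Shabat 1972, Sov. Phys. JETP {\bf 34} 62;
M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur 1974, Stud. Appl. Math.
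{\bf 53} 249.
\item P. Deift and E. Trubowitz 1979, Commun. Pure Appl. Math. {\bf 32} 121.
\item J. B. Garnett 1981, {\it Bounded Analytic Functions} (Academic Press),
Chapters II and III.
\item I. Kay and H. E. Moses 1956, J. Appl. Phys. {\bf 27} 1503.
\item L. Carleson 1952, Acta Math. {\bf 87} 325; B. A. Taylor and D. L. Williams
1971, Michigan Math. J. {\bf 18} 129.
\end{enumerate}
\end{document}
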